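# Indicator Points in the Standard Nontwist Map: An Exact Test for Transport Barriers and Reconnection Thresholds of All Periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinohara and Aizawa proposed, on numerical grounds, that the orbits of four indicator points detect both the transport barriers and the reconnection of twin-chains in the quadratic twist map. We prove exact versions of both proposals. For all parameter values with nonzero perturbation $K$, a barrier of positive width exists if and only if some neighbourhood of an indicator point has a bounded orbit. Boundedness of the four indicator orbits alone is not sufficient. For every rotation number $P/Q$ and small $K$, we determine the bifurcations of the twin-chains. For even $Q$, the indicator points give the annihilation and reconnection thresholds exactly. For odd $Q$, they give heteroclinic tangencies inside a reconnection window of positive but exponentially small width.

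## 1. Introduction

Area-preserving maps that violate the twist condition have two characteristic features. Their periodic orbits come in twin-chains which reconnect and annihilate, and transport is blocked by a robust barrier near the shearless curve [1–3]. Shinohara and Aizawa [4, 5] proposed to detect both phenomena by following four explicit *indicator points*. They drew three rules from numerical observations:

1. Bounded indicator orbits imply the existence of KAM curves.
2. Twin-chains of even period annihilate or reconnect when an indicator point is periodic.
3. Twin-chains of odd period reconnect when the indicator points converge to a hyperbolic orbit.

Petrisor [6] analysed the symmetry group behind these rules and proposed equality of actions as a further reconnection criterion. Wurm et al. [7] studied the thresholds numerically over large parameter regions. Rigorous work covers the persistence of shearless curves [8] and computer-assisted proofs of diffusion [9]. Reconnection and meanders have been analysed for generic perturbations [10, 11], assuming that the resonant part of the perturbation is nondegenerate. In the map considered here, the resonant part first appears at order $Q$ of perturbation theory. To our knowledge, neither its nondegeneracy nor the three rules have been established for general $P/Q$.

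In this paper we show that the first rule is false as stated. It becomes an exact test for barriers of positive width, at all parameter values, when the indicator point is replaced by a small neighbourhood of it. We then show that the leading resonant coefficient is nonzero for every $P/Q$. This proves the second rule, and a corrected form of the third, for all periods at small perturbation.

The quadratic twist map (QTM) of [5], a rescaling of the standard nontwist map, is

$$T:\quad I_{n+1}=I_n-K\sin\theta_n,\qquad \theta_{n+1}=\theta_n+2\pi\mu-I_{n+1}^2 . \tag{1·1}$$

It acts on the cylinder $\mathbb A=(\mathbb R/2\pi\mathbb Z)\times\mathbb R$. We assume $K>0$ throughout. For coprime $P$ and $Q\ge1$, a $(P/Q)$-orbit is an orbit with $\theta_{n+Q}=\theta_n+2\pi P$ and $I_{n+Q}=I_n$ in the covering plane.

In §2 we give the test for barriers. Even periods are treated in §3 and odd periods in §4, and §5 discusses the scope of the results. The longer derivations are placed in the appendices.

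## 2. The indicator points and transport barriers

The involution $M(\theta,I)=(-\theta,I-K\sin\theta)$ reverses $T$, and $S(\theta,I)=(\theta+\pi,-I)$ commutes with $T$. Hence $\sigma_1=SM$ and $\sigma_2=T\sigma_1$ are involutions with $\sigma_jT\sigma_j=T^{-1}$. Explicitly,

$$\sigma_1(\theta,I)=(\pi-\theta,\,K\sin\theta-I),\qquad \sigma_2(\theta,I)=(\pi-\theta+2\pi\mu-I^2,\,-I). \tag{2·1}$$

Their fixed points are the two pairs of indicator points,

$$x_1=\pm(\pi/2,\,K/2),\qquad x_2=(\pi\mu\pm\pi/2,\,0). \tag{2·2}$$

Each $\sigma_j$ exchanges the ends of the cylinder and *preserves* orientation.

An *island* is a bounded simply connected domain $D\subset\mathbb A$ with $T^qD=D$ for some $q\ge1$. Its boundary may be irregular, but $T^q$ induces a homeomorphism of its circle of prime ends, which has a rotation number.

A *band* is a bounded open invariant set containing a closed curve that winds around the cylinder. The two unbounded components of its complement are invariant, so no orbit crosses a band. For example, two disjoint rotational invariant curves enclose a band.

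**Theorem 1.** *For all $\mu$ and all $K>0$, the prime-end rotation number of every island is irrational.*

Mather [12] proved the corresponding statement for generic area-preserving maps. Oliveira and Contreras [13] need only nondegenerate periodic points and the absence of saddle connections, and Addas-Zanata [14] admits certain degenerate points. Theorem 1 has no such hypothesis. This matters here, because degenerate periodic points occur at the thresholds we want to study. The proof is given in Appendices A and B.

**Theorem 2.** *For all $\mu$ and all $K>0$, no island contains an indicator point, and the following statements are equivalent.*

- (i) *Some neighbourhood of some indicator point has a bounded forward orbit.*
- (ii) *There is a band.*
- (iii) *There is a band containing all four indicator points.*

*When they fail, $T$ has at most one rotational invariant curve.*

*Proof.* Suppose that an island $D$ contains a fixed point $x$ of $\sigma=\sigma_j$. The component $D'$ of $D\cap\sigma D$ containing $x$ is simply connected and $\sigma$-invariant. By area preservation, it is invariant under some $T^q$. On $D'$, the orientation-preserving map $\sigma$ conjugates $T^q$ to $T^{-q}$. The rotation number therefore equals its own negative modulo 1, contradicting Theorem 1.

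Assume (i) for a neighbourhood $U$ of $x$. We may take $U$ open with $\sigma U=U$, and then its backward orbit is bounded too. The full orbit of $U$ is thus a bounded open invariant set, and its components are periodic. If it were not a band, the component containing $x$, with its holes filled in, would be an island. This proves (ii).

Given a band $\mathcal B$, let $C_\pm$ be the two unbounded components of the complement of $\mathcal B\cup\sigma_1\mathcal B$. They are closed, disjoint, $T$-invariant, and exchanged by each $\sigma_j$. Hence they contain no indicator point, and $\mathbb A\setminus(C_+\cup C_-)$ satisfies (iii). Clearly (iii) implies (i).

Finally, suppose that two distinct rotational invariant curves $\Gamma,\Gamma'$ meet. A component of $\Gamma'\setminus\Gamma$ is an arc that cuts a bounded simply connected domain off one side of $\Gamma$. If the images of this arc were all distinct, their diameters would tend to zero, and so would the areas they cut off. The domain is therefore an island. The prime ends along the arc form an invariant proper interval, contradicting Theorem 1. So distinct rotational invariant curves are disjoint, and they enclose a band. ∎

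The neighbourhood in (i) cannot be dropped. At $(\mu,K)=(-1/2,\,4\sqrt\pi)$, substitution in (1·1) shows that all four indicator points have period two. At the same parameters,

$$(\theta_n,I_n)=\bigl(-\pi/2,\ (4n+1)\sqrt\pi\bigr),\qquad n\in\mathbb Z, \tag{2·3}$$

is an orbit running from one end of the cylinder to the other. So there is no rotational invariant curve and no band.

## 3. Thresholds of even-periodic twin-chains

We begin with a reduction valid for both parities. Fix $P/Q$, and put $\omega=2\pi P/Q$ and $\delta=2\pi\mu-\omega$. In §§3 and 4 we assume $0<K<K_0$ and $\delta<\delta_0$, where $K_0,\delta_0>0$ are small constants depending on $P/Q$.

We use the Lyapunov–Schmidt reduction of the action with dihedral symmetry (cf. [15]). Given $(t,J)$, we seek sequences $\theta_n=t+n\omega+u_n$ and $I_n=J+v_n$, with $u,v$ of period $Q$ and mean zero, and constants $r_1,r_2$ such that

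$$\theta_{n+1}-\theta_n-2\pi\mu+I_{n+1}^2=r_1,\qquad I_n-I_{n+1}-K\sin\theta_n=r_2 . \tag{3·1}$$

The difference operator is invertible on sequences of mean zero. Hence there is a unique small solution, analytic in $J$, $\delta$ and $Ke^{\pm it}$. Writing $\langle\cdot\rangle$ for the mean over $n$, put

$$w(t,J)=\bigl\langle I_{n+1}(\theta_{n+1}-\theta_n-2\pi\mu)+\tfrac13I_{n+1}^3+K\cos\theta_n\bigr\rangle . \tag{3·2}$$

Differentiation gives $w_J=r_1$ and $w_t=r_2$. Every $(P/Q)$-orbit satisfies $\langle I_n^2\rangle=\delta$, so it is among these small solutions. Thus *all* $(P/Q)$-orbits correspond one-to-one to critical points of $w$, with $t$ taken modulo $2\pi/Q$.

The shift of $n$, the reflection $(\theta_n,I_n)\mapsto(-\theta_{-n},I_{1-n})$, and $S$ give

$$w(t+\omega,J)=w(-t,J)=-w(t+\pi,-J)=w(t,J). \tag{3·3}$$

By the first two symmetries, $w$ is an analytic function of $J$, $\delta$, $K^2$ and $Y=K^Q\cos Qt$. At $K=0$ it equals $J^3/3-\delta J$. Let $b$ be its Taylor coefficient of $JY$ for even $Q$, and of $Y$ for odd $Q$.

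To express $b$, put $s_k=\sin(\pi kP/Q)$ and let $[\,\cdot\,]_k$ denote the coefficient of $x^k$. Define $A=\sum_{0<k<Q}A_kx^k$ and $B=\sum_{0<k<Q}B_kx^k$ recursively by

$$A_k=\frac{[xe^B]_k}{4s_k},\qquad B_k=\frac{[A^2]_k}{2s_k}, \tag{3·4}$$

and set

$$c_{P/Q}=2[A^2]_Q\quad(Q\text{ even}),\qquad c_{P/Q}=[xe^B]_Q/Q\quad(Q\text{ odd}). \tag{3·5}$$

**Proposition 3.** *For every $P/Q$, we have $b=(-1)^{\lfloor Q/2\rfloor}c_{P/Q}\neq0$. Moreover, $c_{1/Q}>0$.*

This is proved in Appendix C. Some values are listed in Table I.

The map $\Phi(t,J)=(\theta_0,\,I_0-w_t/2)$ is $O(K)$-close to the identity, and we use it as a coordinate system. By the same symmetries, $M$ becomes $(t,J)\mapsto(-t,J)$ and $S$ becomes $(t,J)\mapsto(t+\pi,-J)$. Equation (3·1) gives the exact formula

$$T\Phi(t,J)=\Phi(t+\omega,J)+\bigl(-w_J-I_1w_t-\tfrac14w_t^2,\ w_t\bigr). \tag{3·6}$$

Differentiate (3·6) along a periodic orbit and multiply the $Q$ Jacobians. This shows that $DT^Q-\mathrm{Id}$ is the Jacobian of $(-w_J,w_t)$, multiplied on the left by a matrix close to $Q\,\mathrm{Id}$. Hence $2-\operatorname{tr}DT^Q=\det(DT^Q-\mathrm{Id})$ is small and has the sign of $\det\operatorname{Hess}w$. Nondegenerate extrema of $w$ are therefore elliptic orbits, and nondegenerate saddles are hyperbolic orbits.

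**Theorem 4.** *Let $Q$ be even. The pair $x_j$ lies on a $(P/Q)$-orbit for exactly one value $\delta=\delta_j(K)$. These values are analytic in $K$, and*

$$\delta_1-\delta_2=2c_{P/Q}K^Q\bigl(1+O(K^2)\bigr)\ne0 . \tag{3·7}$$

*Let $\delta_-<\delta_+$ be the two values. The complete list of $(P/Q)$-orbits is as follows.*

- *For $\delta<\delta_-$: none.*
- *For $\delta=\delta_-$: one degenerate orbit, through one pair of indicator points.*
- *For $\delta=\delta_+$: two elliptic orbits, and one degenerate orbit through the other pair.*
- *For all other $\delta>\delta_-$: two elliptic and two hyperbolic orbits.*

*All four orbits merge at $\delta_-$ (annihilation). The two hyperbolic orbits merge at $\delta_+$ (reconnection).*

*Proof.* By (3·3), $w$ is odd in $J$. Since $b\ne0$, the derivative $w_Y$ is $J$ times a nonvanishing function. The equation $w_J=0$ can be solved as $\delta=\Delta(J^2,K^2,Y)$. At the origin, the derivatives of $\Delta$ in its first and third arguments are $1$ and $b$. The critical points are thus the solutions of

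$$J\sin Qt=0,\qquad \delta=\Delta(J^2,K^2,K^Q\cos Qt). \tag{3·8}$$

On critical points, $\sigma_1$ and $\sigma_2$ send $(t,J)$ to $(\pi-t,-J)$ and $(\pi+\omega-t,-J)$. So $x_1$ lies on a $(P/Q)$-orbit exactly when $(\pi/2,0)$ is critical, and $x_2$ does so exactly when $((\pi+\omega)/2,0)$ is critical. At these two points $\cos Qt$ equals $(-1)^{Q/2}$ and $-(-1)^{Q/2}$, respectively. Proposition 3 now gives (3·7).

The solutions of (3·8) form three families.

- Where $b\cos Qt=-|b|$, there is a pair $\pm J$ for $\delta>\delta_-$, merging at $\delta_-$.
- Where $b\cos Qt=|b|$, there is a pair $\pm J$ for $\delta>\delta_+$, merging at $\delta_+$.
- On $J=0$, there is a pair $\pm t$ for $\delta_-<\delta<\delta_+$, merging at both ends.

On the first two families, $\det\operatorname{Hess}w=w_{tt}w_{JJ}$ has the sign of $-b\cos Qt$. On the third, it equals $-w_{tJ}^2<0$. It vanishes at the merging points. ∎

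The sign of $c_{P/Q}$ thus decides which pair marks which threshold. For $P=1$ and every even $Q$, the pair $x_2$ marks annihilation and $x_1$ marks reconnection.

## 4. The reconnection window of odd-periodic twin-chains

Let $Q$ be odd. Now $w_Y\ne0$, so critical points require $\sin Qt=0$. The two resulting values of $t$ modulo $2\pi/Q$ are exchanged by $S$. For each of them, $w_J=0$ defines $\delta$ as a strictly convex function of $J$, with minimum $\delta_a(K)$.

Hence there is no $(P/Q)$-orbit for $\delta<\delta_a$, and there are two degenerate ones at $\delta_a$. For $\delta>\delta_a$ there are two elliptic and two hyperbolic orbits, since $w_{JJ}$ has opposite signs at the two roots.

To study the separatrices, put

$$\varepsilon=K^{Q/3},\qquad J=\varepsilon y,\qquad \delta=\delta_a+\varepsilon^2d,\qquad \eta=Q\varepsilon^2 .$$

Let $F$ be $T^Q$ followed by $\theta\mapsto\theta-2\pi P$. In Appendix D we show that, as $K\to0$,

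$$F(t,y)=(t,y)+\eta\,(-h_y,\,h_t)+o(\eta),\qquad h=\tfrac13y^3-d\,y+b\cos Qt, \tag{4·1}$$

uniformly for $(t,y,d)$ in bounded complex sets.

The saddles of $h$ lie at $y=\pm\sqrt d$, with values $\pm(|b|-\frac23d^{3/2})$. These values coincide at

$$d_*=\bigl(\tfrac32|c_{P/Q}|\bigr)^{2/3}. \tag{4·2}$$

At $d_*$, the flow of $h$ has $2Q$ arcs joining upper and lower saddles. They cross $y=0$ where $\cos Qt=0$, and they are permuted transitively by $S$ and $t\mapsto t+\omega$.

By (4·1), $F^{\lfloor1/\eta\rfloor}$ converges to the time-one map of this flow, with all derivatives in $t,y,d$. The stable manifold theorem then shows that compact initial arcs of the invariant manifolds of $F$ converge to those of the flow, together with their derivatives in $d$.

For $d$ near $d_*$, each connecting arc is therefore followed by an initial unstable arc of one hyperbolic orbit and an initial stable arc of the other. We stop each at a small fixed distance from the far saddle and call them *primary arcs*. The *reconnection window* is the set of $d$, in a fixed small neighbourhood of $d_*$, for which the two primary arcs meet.

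**Theorem 5.** *Let $Q$ be odd.*

- (i) *For $j=1,2$, there is exactly one value $d_j(K)$ near $d_*$ at which $x_j$ lies on a primary stable arc. At this value, $x_j$ is a point of heteroclinic tangency between the two hyperbolic orbits.*
- (ii) *The reconnection window is an interval containing $d_1$ and $d_2$. Its length is positive and at most $\exp(-\kappa K^{-2Q/3})$, for some $\kappa>0$ depending on $P/Q$.*
- (iii) *Throughout the window,*

$$\delta=\delta_a(K)+\bigl(\tfrac32|c_{P/Q}|K^Q\bigr)^{2/3}\bigl(1+o(1)\bigr). \tag{4·3}$$

*Proof.* In our coordinates $x_1=(\pm\pi/2,0)$. By (3·6), the fixed points of $\sigma_2=T\sigma_1$ satisfy $J=O(J^2+\varepsilon^2)$ with $J$ small. So $x_2$ has $J=O(\varepsilon^2)$ and $t=(\omega\pm\pi)/2+O(\varepsilon^2)$. In the limit, all four points have $y=\cos Qt=0$, and hence $h=0$.

The saddle values of $h$ have simple zeros at $d_*$. The signed distance from $x_j$ to the primary stable arc therefore has exactly one zero $d_j$, and $d_j\to d_*$. At $d_j$, the involution $\sigma_j$ maps this arc to an unstable arc of the other hyperbolic orbit, also through $x_j$. Since $D\sigma_j(x_j)=-\mathrm{Id}$, the two arcs are tangent. This proves (i).

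By symmetry it suffices to consider one connecting arc. Take the normal to it at a point $s$ of its middle part. Along this normal, the signed distance between the primary arcs has exactly one zero $d(s)$. This zero is continuous in $s$ and tends to $d_*$ as $K\to0$. The window is the range of $d(s)$, so it is an interval, and (iii) holds. If $d(s)$ were constant, a stable and an unstable branch would share an arc, which Lemma B2 excludes. So the length is positive.

For the upper bound we use Neishtadt's theorem [16], in the form given in [17, §5]. A symplectic map that is $O(\eta)$-close to the identity on a fixed complex neighbourhood differs by $O(e^{-\kappa_1/\eta})$ from the time-one map of a Hamiltonian vector field. This field equals the displacement of the map up to $O(\eta^2)$, and its construction is holomorphic in parameters.

Apply the theorem after replacing $y$ by an area coordinate, which changes it by $o(1)$. We obtain a function $h_*=h+o(1)$ with $h_*\circ F-h_*=O(e^{-\kappa_1/\eta})$. Suppose that the primary arcs meet. After $\lfloor\eta^{-2}\rfloor$ steps forward or backward, a common point is within $O(e^{-\kappa_2/\eta})$ of the corresponding saddle. The values of $h_*$ at the two saddles therefore differ by $O(e^{-\kappa_3/\eta})$. The derivative of this difference in $d$ is bounded away from zero, and (ii) follows. ∎

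For $Q=1$, the leading term of (4·3) is the threshold $K=\frac23(2\pi\mu)^{3/2}$ of Howard and Hohs [1].

For $Q=3$, the identity $w_J=\langle I_n^2\rangle-\delta$ gives $\delta_a=K^2/6+O(K^4)$, and $d_*=1/12$. Reconnection thus occurs at $\delta\sim K^2/4$. At $K=0.4$ this is $0.04$, while the value reported in Fig. 7 of [5] corresponds to $\delta\approx0.0409$.

## 5. Summary and discussion

An indicator point is fixed by a reversing symmetry that preserves orientation. It therefore cannot lie in an island, and its small neighbourhoods detect bands at all parameter values. For each $P/Q$ at small $K$, one nonzero algebraic number $c_{P/Q}$ governs the twin-chains. It determines the order and separation of the two thresholds for even $Q$, and the position of the reconnection window for odd $Q$.

The proof of Theorem 1 uses only area preservation, the extension of the map to a holomorphic automorphism, and Lemma A1. It applies equally to the Chirikov standard map on the cylinder, at every nonzero parameter.

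The results have the following limits.

- Theorem 2 concerns barriers of positive width. A barrier of zero width, such as a single critical curve, may survive when there is no band.
- The constant $K_0$ depends on $P/Q$ and is not estimated. Further chains are seen numerically at larger $K$ [5, 7], so Theorems 4 and 5 are not expected to hold for all $K$.
- We do not prove the convergence of indicator orbits reported in [5] for even periods.
- For odd periods, we do not decide whether $d_1\neq d_2$, or whether they are the ends of the window.

## Appendix A. Local structure of periodic points

The map $T$ extends to a holomorphic automorphism of $\mathbb A_{\mathbb C}=(\mathbb C/2\pi\mathbb Z)\times\mathbb C$. In Appendices A and B, $F$ denotes an iterate $T^q$, and other symbols are local to these appendices.

**Lemma A1.** *The fixed points of $F$ in $\mathbb A_{\mathbb C}$ are isolated.*

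*Proof.* Fix an integer $P$. Let $Z\subset\mathbb C^2$ be the analytic set of initial points with $\theta_q=\theta_0+2\pi P$ and $I_q=I_0$. Put $\rho=2+\max_{0\le n<q}|\theta_n|$.

On $Z$, the second equation of (1·1) gives $I_n=O(\rho^{1/2})$, so $\rho\to\infty$ at infinity in $Z$. The first equation then gives $\operatorname{Im}\theta_n=O(\log\rho)$. Hence $\exp(-\sum_{n<q}\theta_n^2)$ tends to zero at infinity in $Z$. An irreducible component of positive dimension would be unbounded, and by the maximum principle this function would be a nonzero constant on it. This is a contradiction. ∎

We say that a real fixed point $p$ is of *winding type* if the following hold in some linear chart centred at $p$.

- **(W1)** Some ray $\ell$ from $p$ has an initial segment that meets its image only at $p$.
- **(W2)** Let $\rho$ be small, and let $r$ be small enough depending on $\rho$. For each continuous determination $\alpha(z)$ of the angle from $z$ to $Fz$ on $0<|z|<\rho$, there is an $n$ with this property: the first $n$ iterates of the circle $|z|=r$ stay in $|z|<\rho$, and $|\sum_{i<n}\alpha(F^iz)|>6\pi$ on that circle.

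We say that $p$ is of *saddle type* if the following hold.

- **(S1)** In some topological chart centred at $p$, a positive even number of equally spaced rays are initial parts of invariant curves. These *branches* are alternately stable and unstable. For a small closed disc $\Omega$ about $p$, every forward (backward) orbit staying in $\Omega\setminus\{p\}$ lies on a stable (unstable) ray.
- **(S2)** Each branch is $W(\mathbb R)$ for a holomorphic map $W:\mathbb C\to\mathbb A_{\mathbb C}$ with $W(\tau+1)=FW(\tau)$. This map tends to $p$ uniformly as $\operatorname{Re}\tau\to+\infty$ (stable case) or $-\infty$ (unstable case). Either $W$ is an injective immersion, or $W(\tau)=W_0(\lambda^\tau)$ for an injective immersion $W_0$ of $\mathbb C$, with $0<\lambda<1$ (stable case) or $\lambda>1$ (unstable case).

If $DF(p)$ is conjugate to a rotation other than the identity, $p$ is plainly of winding type. If it is hyperbolic with positive eigenvalues, $p$ is of saddle type, by the stable manifold theorem and Poincaré's parametrization.

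The next lemma treats the degenerate case. It is related to the sector decomposition of [18] and to the theory of parabolic curves [19], but we prove it directly.

**Lemma A2.** *If both eigenvalues of $DF(p)$ equal 1, then $p$ is of winding type or of saddle type.*

*Proof.* Choose linear area-preserving coordinates with $p=0$ and $DF(0)$ close to the identity. All statements concern points near $0$, and $c,C$ denote positive constants.

*Step 1: an approximate integral.* By Lemma A1 and the Nullstellensatz, $|Fz-z|\ge c|z|^m$ for some $m\ge2$. Put $L=6m$ and $N=3m^2L$.

The Taylor series of $F$ is the time-one map of a formal Hamiltonian vector field with nilpotent linear part [20]. Truncation gives a polynomial $H=O(|z|^2)$ whose flow $\varphi^t$ satisfies $F-\varphi^1=O(|z|^N)$. It follows that $|\nabla H|\ge c|z|^m$. Following the gradient of $H$ gives

$$\operatorname{dist}(z,\{H=h\})\le C\,|H(z)-h|\,|z|^{-m} \tag{A·1}$$

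whenever the right side is small compared with $|z|$.

On a level $h\ne0$ we have $|z|\ge c|h|^{1/2}$, so the flow has speed at least $c|h|^{m/2}$. Level curves near $0$ have bounded length, because $H$ is a polynomial. The flow therefore traverses each of them in time $O(|h|^{-m/2})$.

*Step 2: orbits follow the flow.* Let $z_n$ be an orbit with $h=H(z_0)\neq0$. We claim that, as long as $n\le|h|^{-m^2}$ and the orbit stays in $|z|\le20|h|^{1/L}$,

$$z_n=\varphi^{t_n}(z_0)+O(|h|^{m^2}),\qquad \tfrac12\le t_{n+1}-t_n\le2 . \tag{A·2}$$

Each step changes $H$ by $O(|h|^{3m^2})$, so $H(z_n)-h=O(|h|^{2m^2})$. By (A·1), $z_n$ is within $O(|h|^{m^2})$ of a point $z_n^*$ on the level $h$. Then $z_{n+1}^*$ and $\varphi^1(z_n^*)$ lie on this level at distance $O(|h|^{m^2})$, which is much smaller than $|\nabla H|$. They are therefore joined by the flow in time $o(1)$. This proves (A·2).

*Step 3: the case of an isolated zero of $H$.* Here (A·1) gives $|H|\ge c|z|^{m+1}$. The level curves are closed and surround $0$, and the bound on $|z|$ in Step 2 holds automatically.

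On the circle $|z|=r$ we have $cr^{m+1}\le|h|\le Cr^2$. Hence (A·2) applies up to $n=\lfloor r^{-m^2}\rfloor$, while the periods of the flow are $O(r^{-m(m+1)/2})=o(n)$. This gives (W2) for the determination $\alpha$ close to zero. For every other determination, a few steps suffice.

If $\det(z,Fz)$ vanished identically, $F$ would preserve every ray, and area preservation would force $F=\mathrm{id}$. So we may choose a ray on which its lowest homogeneous part is nonzero. This ray satisfies (W1).

*Step 4: construction of branches.* In the remaining case, $\{H=0\}\setminus\{0\}$ consists of finitely many arcs ending at $0$. Since $H$ changes sign across each, the flow on them is alternately incoming and outgoing.

After a rotation, an incoming arc has a Puiseux parametrization $(x^l,O(x^l))$ with $x>0$. The flow on it is analytic, $\dot x=-ax^{k+1}(1+O(x))$, and $k\ge1$ by nilpotency. In the variable $x^{-k}/(ak)$ the velocity tends to $1$. So the solution $(\xi(t),\chi(t))$ extends holomorphically to a half-plane $\operatorname{Re}t>R$, with

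$$\xi\sim c\,t^{-\nu},\qquad \xi'\sim-c\nu\,t^{-\nu-1},\qquad \chi=O(\xi),\qquad \chi'=O(\xi'),\qquad \nu=l/k .$$

The bound on $\nabla H$ gives $\nu\ge1/(m-1)$.

Introduce area-preserving coordinates $(t,E)$ by $z=(\xi(t),\,\chi(t)+E/\xi'(t))$, and put $s=2\nu+5$. For $|E|\le4|t|^{-s}$, Taylor's formula gives

$$H=E+O(|E|^2|t|^{2\nu+2})=E+O(|t|^{-s-3}).$$

In these coordinates, $F-\varphi^1$ is $O(|t|^{\nu+1-N\nu})=O(|t|^{-s-3})$. By Cauchy's estimates, for $|E|\le3|t|^{-s}$,

$$F(t,E)=(t+1+f,\ E+g),\qquad f=O(|t|^{-3}),\quad g=O(|t|^{-s-3}). \tag{A·3}$$

We seek $W(\tau)=(\tau+u(\tau),E(\tau))$ as a solution of

$$u(\tau)=-\sum_{n\ge0}f(W(\tau+n)),\qquad E(\tau)=-\sum_{n\ge0}g(W(\tau+n)). \tag{A·4}$$

Use the norm $\sup\max(|u|,|\tau|^s|E|)$ on holomorphic functions in $\operatorname{Re}\tau>R'$. On the ball of radius 2, the right sides have norm and Lipschitz constant $O(R'^{-2})$. For large $R'$ there is thus a unique solution. It is real for real $\tau$ and satisfies $W(\tau+1)=FW(\tau)$. Applying $F^{-1}$ extends it to all of $\mathbb C$.

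On any disc of fixed radius centred far along the positive axis, $\xi(\tau+u(\tau))$ is injective. By the functional equation, $W$ is therefore an injective immersion of $\mathbb C$. Outgoing arcs are treated in the same way with $F^{-1}$. This proves (S2).

*Step 5: no other orbit stays near $0$.* Call the real region $|E|\le|t|^{-s}$ around an arc its *horn*. Horns are much thinner than $|\nabla H|$, and this remains true if their width is tripled. So they are pairwise disjoint, and an orbit cannot pass from one to another in one step.

By (A·3), an orbit in an outgoing horn stays in it until it leaves a fixed neighbourhood of $0$. If an orbit stays in an incoming horn, then $t_n-n$ converges to some $\tau$, and the orbit satisfies (A·4) at the points $\tau+n$. The same contraction, applied to sequences, shows that it lies on $W(\mathbb R)$.

By (A·1), the horns cover the set $\mathcal H=\{|H|\le|z|^L\}\setminus\{0\}$. It remains to consider an orbit with a point $z_0\notin\mathcal H$, so that $|z_0|<|h|^{1/L}$. Its level curve cannot close near $0$, because it would then surround $0$ and cross $\{H=0\}$.

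By Step 2, the orbit therefore crosses the ring $2|h|^{1/L}\le|z|\le10|h|^{1/L}$ outward, with $H$ still close to $h$. During the crossing it lies in $\mathcal H$, and so in a single horn. Since $|z|$ grows, this horn is outgoing, and the orbit escapes. The same argument applies to $F^{-1}$. Straightening the branches by a homeomorphism gives (S1). ∎

## Appendix B. Proof of Theorem 1

We follow the strategy of Cartwright and Littlewood [21] and Mather [12]. Let $D$ be an $F$-invariant island. A *crosscut* is an open arc in $D$ with its ends on $\partial D$. It divides $D$ into two sides.

**Lemma B1.** *If a crosscut $c$ is disjoint from $Fc$, then its sides have different areas, and the smaller side is disjoint from its image.*

*Proof.* The crosscuts $c$ and $Fc$ divide $D$ into three consecutive domains $U,V,U'$, where $U$ is a side of $c$. The image of $U$ is $U'$ or $U\cup V$. Area preservation excludes the latter. ∎

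The next lemma extends Ushiki's theorem [22], and its method of proof, from hyperbolic to degenerate fixed points.

**Lemma B2.** *A stable and an unstable branch of fixed points of saddle type have at most countably many common points.*

*Proof.* Otherwise, the pairs of real parameters giving common points accumulate, and the two complex curves share a germ. Let $\mathcal X$ be the Riemann surface formed by all analytic continuations of this germ as a smooth curve in $\mathbb A_{\mathbb C}$. The map $F$ acts on $\mathcal X$.

By (S2), each of the two branches gives an injective holomorphic map $\mathbb C\to\mathcal X$. By uniformization, $\mathcal X$ is the plane or the sphere. It is not the sphere, because $e^{i\theta}$ and $I$ are holomorphic on it and not both constant. Both injections are therefore onto.

In each of these two coordinates on $\mathcal X$, the map $F$ is a unit translation or a multiplication by $\lambda$. Here $\lambda<1$ for the stable branch and $\lambda>1$ for the unstable one. The two forms are affinely conjugate only if both are translations.

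In that case a single entire curve $W$ converges as $\operatorname{Re}\tau\to+\infty$ and as $\operatorname{Re}\tau\to-\infty$. Finitely many iterates of $F$ control the strip in between, so $W(\mathbb C)$ is relatively compact. Liouville's theorem makes $W$ constant, a contradiction. ∎

We use two standard facts about a prime end $e$ (see [13, §2]).

- Its principal points, which are the limits of chains of crosscuts defining $e$, form a nonempty continuum.
- If there is only one principal point $p$, then a path $\beta$ in $D$ tends to both $p$ and $e$. In any chart centred at $p$, the prime end is then defined by crosscuts lying on circles that shrink to $p$.

Suppose that the rotation number of $D$ is rational. Choose an iterate $F_0$ with a fixed prime end, and put $F=F_0^2$. The two maps have the same fixed prime ends. Let $e$ be any of them.

For a late crosscut in a chain defining $e$, the side containing $e$ has small area and meets its image. By Lemma B1, the crosscut meets its own image, under $F_0$ and under $F$. So every principal point is fixed by $F_0$, and by Lemma A1 there is only one, say $p$. Since $DF(p)$ is a square, Appendix A shows that $p$ is of winding type or of saddle type.

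Each late crosscut contains an arc from some point $z$ to $Fz$. We call such an arc a *link*.

*Step 1: $p$ is not of winding type.* Suppose that it is. Identify $\mathbb A$ with a punctured plane by a homeomorphism that agrees near $p$ with the given chart. The argument about $p$ has a continuous branch on $D$.

Take a link $\gamma$ on a small circle. Apply (W2) to the determination that equals $\arg Fz-\arg z$ on $\gamma$. This equality persists along the connected chain $\gamma\cup F\gamma\cup\dots\cup F^n\gamma$, which lies in $|z|<\rho$. The argument varies by less than $2\pi$ on $\gamma$. Its values on $\gamma$ and on $F^n\gamma$ are thus separated by a gap longer than $4\pi$.

This gap contains two determinations of the direction of $\ell$. For each of them, the level set of the argument is a locally finite union of crosscuts in $\ell$ which separates $\gamma$ from $F^n\gamma$. Since $D$ is simply connected, a single one of these crosscuts separates them.

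We obtain two disjoint segments of $\ell$, both meeting the chain. The one nearer to $p$ lies in $|z|<\rho$, so by (W1) it is disjoint from its image. But each of its sides contains a point together with its image. This contradicts Lemma B1. Hence $p$ is of saddle type.

*Step 2: each branch of $p$ lies in $D$ or misses $D$.* Otherwise the branch contains a crosscut whose iterates are pairwise disjoint. By Lemma B1, applied to all iterates of $F$, their smaller sides are pairwise disjoint. These sides have equal areas, which is impossible in a bounded domain.

*Step 3: passage through a sector.* Let $\Sigma$ be an open sector between consecutive rays. It is convex, and $F$ preserves it near $p$. By (S1), a point of $\Sigma$ has a finite maximal orbit segment in $\Omega$.

As the point tends to $p$, every limit of points of this segment has its whole forward or backward orbit in $\Omega$. So the segment tends uniformly to the two sides of $\Sigma$. Its first and last points stay away from $p$, and approach the stable and the unstable side, respectively.

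In particular, if one side of $\Sigma$ lies in $D$, then $\Sigma\subset D$ near $p$. Not all rays lie in $D$, because $D$ is simply connected and $p\notin D$. The rays that miss $D$ cut $\Omega$ into open wedges. One wedge $\Lambda$ contains the tail of $\beta$ and all late circular crosscuts.

*Step 4: $\Lambda\subset D$ near $p$.* If $\Lambda$ contains a ray, this follows from Step 3. So let $\Lambda$ be a single sector $\Sigma$. Fix a much smaller disc $\Omega'\subset\Omega$, and a link $\gamma$ from $z$ to $Fz$ on a late crosscut inside $\Omega'$.

Suppose that points of $\Sigma\setminus D$ come arbitrarily close to $p$. Take one very close to $p$, and let $a_0,\dots,a_n$ be its orbit segment in $\Omega$. Let $\lambda_i$ be the straight segment from $a_i$ to $a_{i+1}$. By Step 3, the convex hulls of the sets $\lambda_i\cup F\lambda_{i-1}$ lie in $\Sigma$, so close to its sides that they miss $\gamma$. Also, $\lambda_0$ misses $\Omega'$.

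Close the polygon $\bigcup\lambda_i$ by a path in $\Sigma\setminus\Omega'$. The resulting loop $\Pi$ winds once around $z$. Choose a second link $\gamma'$, from $z'$ to $Fz'$, so near $p$ that it misses the convex hull of $\Pi$ and all the $F\lambda_{i-1}$. Then $\Pi$ does not wind around $z'$.

Join $z$ to $z'$ by a path $\beta'$ in $D\cap\Omega'$, using $\beta$ and the two crosscuts. With a dot denoting the algebraic intersection number, we have

$$\sum_i\beta'\cdot\lambda_i=\beta'\cdot\Pi=\pm1 . \tag{B·1}$$

On the other hand, the loop $\beta'\gamma'(F\beta')^{-1}\gamma^{-1}$ is contractible in $D$. Its winding number about each $a_i\notin D$ is zero, so its intersection number with each $\lambda_i$ is zero. Moreover, $\lambda_i$ deforms to $F\lambda_{i-1}$ with fixed ends without meeting $Fz$ or $Fz'$. Therefore

$$\beta'\cdot\lambda_i=F\beta'\cdot\lambda_i=F\beta'\cdot F\lambda_{i-1}=\beta'\cdot\lambda_{i-1}.$$

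Since $\beta'\cdot\lambda_0=0$, every term in (B·1) vanishes. This is a contradiction.

*Step 5: conclusion.* By Step 4, the late crosscuts defining $e$ cut off the sets $\Lambda\cap\{|z|<r\}$, which shrink to $p$. The same holds at every fixed prime end.

Every prime end converges to a fixed one under forward iteration, and also under backward iteration. Hence every accessible point of $\partial D$ converges in both directions to fixed points of saddle type. By (S1), it is fixed or lies on both a stable and an unstable branch. By Lemmas A1 and B2, there are only countably many such points. But every vertical line meeting $D$ contains an accessible point. This contradiction proves Theorem 1. ∎

## Appendix C. The resonant coefficient

Regard $X=Ke^{it}$ and $\bar X=Ke^{-it}$ as independent variables, and set $\bar X=J=\delta=0$. This is the device behind the semi-standard map of Greene and Percival [23]. By the shift symmetry, the solution of (3·1) has the form

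$$iu_n=U(Xe^{in\omega}),\qquad I_{n+1}=V(Xe^{i(n+1/2)\omega}),$$

where $U$ and $V$ are power series without constant term. For $0<k<Q$, equation (3·1) gives

$$V_k=\frac{[Xe^U]_k}{4s_k},\qquad U_k=-\frac{[V^2]_k}{2s_k}. \tag{C·1}$$

Comparison with (3·4) shows that $V(X)=-iA(iX)$ and $U(X)=B(iX)$ below order $Q$. The polynomial $A$ is odd and $B$ is even.

At order $Q$ the differences in (3·1) vanish, and we find

$$[w_J]_Q=(-1)^P[V^2]_Q,\qquad [w_t]_Q=\tfrac i2\,[Xe^U]_Q . \tag{C·2}$$

Since $Y=(X^Q+\bar X^Q)/2$, the first quantity equals $b/2$ for even $Q$. The second equals $iQb/2$ for odd $Q$. This gives $b=(-1)^{\lfloor Q/2\rfloor}c_{P/Q}$.

By induction, $A_k$ for odd $k$ and $B_k$ for even $k$ are nonzero homogeneous polynomials in the $1/s_j$ with positive rational coefficients. Their degrees are $(3k-1)/2$ and $3k/2$. Hence $c_{P/Q}$ is also such a polynomial, and the polynomial depends only on $Q$. For $P=1$, every $s_j$ with $0<j<Q$ is positive, so $c_{1/Q}>0$.

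For other $P$ the signs are mixed, and we use Galois conjugation. We may assume that $P$ is odd, since replacing $P$ by $P+Q$ only changes $A$ into $-A$. Then $\zeta=e^{i\pi P/Q}$ is a primitive $2Q$-th root of unity, and $1/s_j=2i/(\zeta^j-\zeta^{-j})$.

By homogeneity, $c_{P/Q}$ is a power of $2i$ times $r(\zeta)$, where $r$ is a rational function over $\mathbb Q$ depending only on $Q$. We have shown that $r(e^{i\pi/Q})\neq0$. All primitive $2Q$-th roots of unity are conjugate over $\mathbb Q$, so $r(\zeta)\ne0$. This proves Proposition 3. ∎

## Appendix D. Derivation of Eq. (4·1)

For odd $Q$, the function $w$ changes sign under $(J,Y)\mapsto(-J,-Y)$. The solution of $w_J=0$ therefore has the form

$$\delta=\delta_*(K)+J^2(1+o(1))+O(|JY|+|Y|^2),$$

and $\delta_a=\delta_*+O(\varepsilon^6)$. In the scaled region this gives

$$w_J=\varepsilon^2(h_y+o(1)),\qquad w_t=\varepsilon^3(h_t+o(1)),\qquad w_{JJ}=O(\varepsilon). \tag{D·1}$$

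Apply $\Phi^{-1}$ to (3·6). One step of $T$ becomes

$$t'=t+\omega-w_J+o(\varepsilon^2),\qquad J'=J+w_t-a(t,J)\,w_J+o(\varepsilon^3). \tag{D·2}$$

Here $a=O(K)$ is the lower left entry of $D\Phi(t+\omega,J)^{-1}$. It is analytic in $J$, $\delta$ and $Ke^{\pm it}$. Consequently,

$$\sum_{k=0}^{Q-1}a(t+k\omega,J)=\bar a(J)+O(K^Q),$$

with $\bar a$ independent of $t$.

During $Q$ steps, $t-k\omega$ and $J$ change by $O(\varepsilon^2)$. These drifts change $w_J$ by $O(\varepsilon^3)$, $w_t$ by $O(\varepsilon^5)$ and $a$ by $O(\varepsilon^2)$. So $(\hat t,\hat J)=F(t,J)$ satisfies

$$\hat t=t-Qw_J+o(\varepsilon^2),\qquad \hat J=J+Qw_t-\bar a\,w_J+o(\varepsilon^3). \tag{D·3}$$

By reversibility, $F(-\hat t,\hat J)=(-t,J)$. Since $w$ is even in $t$, applying (D·3) at $(-\hat t,\hat J)$ gives

$$J=\hat J-Qw_t-\bar a\,w_J+o(\varepsilon^3).$$

Adding this to the second equation of (D·3) shows that $\bar a\,w_J=o(\varepsilon^3)$. Equations (D·1) and (D·3) now give (4·1). All these estimates hold for complex $(t,y,d)$ in bounded sets.

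## Table

Table I. The coefficients $c_{P/Q}$ from (3·4) and (3·5), and the leading distance in $\delta$ from annihilation to reconnection.

| $P/Q$ | $c_{P/Q}$ | Distance |
|---|---|---|
| $0/1$ | $1$ | $(3K/2)^{2/3}$ |
| $\pm1/2$ | $1/8$ | $K^2/4$ |
| $\pm1/3$ | $\pm1/(36\sqrt3)$ | $K^2/12$ |
| $\pm1/4$ | $\pm1/32$ | $K^4/16$ |
| $\pm1/6$ | $13/384$ | $13K^6/192$ |

The even entries agree with the expansions of the exact indicator relations in Table I of [5].

## References

1. J. E. Howard and S. M. Hohs, Phys. Rev. A **29** (1984), 418.
2. J. P. van der Weele, T. P. Valkering, H. W. Capel and T. Post, Physica A **153** (1988), 283.
3. D. del-Castillo-Negrete, J. M. Greene and P. J. Morrison, Physica D **91** (1996), 1.
4. S. Shinohara and Y. Aizawa, Prog. Theor. Phys. **97** (1997), 379.
5. S. Shinohara and Y. Aizawa, Prog. Theor. Phys. **100** (1998), 219.
6. E. Petrisor, Int. J. Bifurcation Chaos **11** (2001), 497; Chaos Solitons Fractals **14** (2002), 117.
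7. A. Wurm, A. Apte, K. Fuchss and P. J. Morrison, Chaos **15** (2005), 023108.
8. A. Delshams and R. de la Llave, SIAM J. Math. Anal. **31** (2000), 1235.
9. M. J. Capiński, M. Gröger, A. Passeggi and F. A. Tal, arXiv:2506.06608.
10. C. Simó, Regul. Chaotic Dyn. **3** (1998), 180.
11. V. Kaloshin, I. Koval and Y. Pan, arXiv:2606.09696.
12. J. N. Mather, Adv. Math. Suppl. Stud. **7B** (1981), 531.
13. F. Oliveira and G. Contreras, arXiv:2205.14768.
14. S. Addas-Zanata, arXiv:1801.09820.
15. T. J. Bridges and J. E. Furter, *Singularity Theory and Equivariant Symplectic Maps*, Lecture Notes in Math. 1558 (Springer, 1993).
16. A. I. Neishtadt, J. Appl. Math. Mech. **48** (1984), 133.
17. V. Gelfreich and A. Vieiro, arXiv:2411.02190.
18. F. Dumortier, P. R. Rodrigues and R. Roussarie, *Germs of Diffeomorphisms in the Plane*, Lecture Notes in Math. 902 (Springer, 1981).
19. L. López-Hernanz and F. Sanz Sánchez, arXiv:1411.2945.
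20. V. Gelfreich and N. Gelfreikh, arXiv:0809.1614; arXiv:0912.2922.
21. M. L. Cartwright and J. E. Littlewood, Ann. of Math. **54** (1951), 1.
22. S. Ushiki, C. R. Acad. Sci. Paris A **291** (1980), 447.
23. J. M. Greene and I. C. Percival, Physica D **3** (1981), 530.
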